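# Linear ε-nets from a Zarankiewicz bound by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Smorodinsky proved that bounded VC-dimension, together with a hereditary linear Zarankiewicz bound for every $K_{t,2}$, gives $\varepsilon$-nets of size $O(1/\varepsilon)$. We give a one-page proof that quotes no theorem and computes one expectation in two ways. It needs only the case $t=2$ and no assumption on the VC-dimension. A variant also removes the logarithm from their $O(p\log p)$ bound for the $(p,2)$-problem.

## 1. Introduction

Let $\mathcal F$ be a family of subsets of a finite nonempty set $P$. An *$\varepsilon$-net* is a subset of $P$ that meets every $A\in\mathcal F$ with $|A|\ge\varepsilon|P|$. A bipartite graph $G$ with sides $P$ and $S$ defines the family of neighbourhoods $\{N(s):s\in S\}$.

The main theorem of Keller and Smorodinsky is the following.

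**Theorem KS** [7, Theorem 1.4]. *Suppose that the neighbourhood family of $G$ has VC-dimension at most $d$. Suppose also that, for all $t_1,t_2$, every $K_{t_1,t_2}$-free induced subgraph $G[P'\cup S']$ has at most $c(t_2|P'|+t_1|S'|)$ edges. Then the neighbourhood family has an $\varepsilon$-net of size at most $c'/\varepsilon$, where $c'$ depends only on $c$ and $d$.*

They note that the cases $(t_1,t_2)=(t,2)$, for all $t$, suffice.

### Previous proofs

The proof in [7] is the only one I know. It follows the scheme of Pyrga and Ray [10], also used in [5], and has four parts:

1. Split the sets into dyadic size classes.
2. Take a maximal packing in each class.
3. Bound the packing using the hypothesis with $t$ proportional to the set size.
4. Apply the Haussler–Welzl $\varepsilon$-net theorem [6] inside every member of the packing.

The last part produces the points of the net. Its standard proof needs the Sauer–Shelah lemma, double sampling, a tail estimate and a union bound.

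There are two other general routes to linear nets, under different hypotheses.

- Shallow-cell complexity [1, 8] requires a linear bound on the number of small traces. The family of all pairs satisfies the hypothesis of Theorem KS but has no such bound.
- Pálvölgyi [9] recently obtained nets of size $5000h/\varepsilon$ when, on every subset of the points, the traces of size at least $h$ are properly 2-colourable. He also states an extension to more colours. His proof uses LP duality, exponential moments and a union bound over colourings.

### What is new

**Theorem 1.** *Let $a$ be a positive integer. Suppose that*

$$\sum_{A\in\mathcal L}|A\cap X|\le a\,(|X|+|\mathcal L|) \tag{Z}$$

*whenever $X\subseteq P$, $\mathcal L\subseteq\mathcal F$, and any two members of $\mathcal L$ share at most one point of $X$. Then for every $\varepsilon>0$ the family $\mathcal F$ has an $\varepsilon$-net of size at most $C_a/\varepsilon$, where $C_a$ depends only on $a$.*

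Condition (Z) says that every $K_{2,2}$-free induced subgraph of the incidence graph has at most $a$ times as many edges as vertices. The case $t_1=t_2=2$ of the hypothesis of Theorem KS gives (Z) with $a=\lceil 2c\rceil$. Thus Theorem 1 implies Theorem KS, including its $K_{t,2}$ version, with a constant independent of $d$.

Section 2 is the whole proof. It uses two greedy choices and linearity of expectation. It needs no $\varepsilon$-net theorem, VC theory, tail estimate, union bound or LP duality.

Several of its devices have precedents. An auxiliary second sample is used in [11, 6], and the event that a set contains exactly $r$ sample points is in the style of Clarkson and Shor [3]. Restricting attention to sets of comparable size follows [10]. A worst-case ratio is also used to bound itself in [9].

Sections 3 and 4 are optional additions. They give a polynomial value of $C_a$ and a linear $(p,2)$-theorem.

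## 2. Proof of Theorem 1

We take a random red sample and show that the sets it misses are concentrated on a small part of the ground set. If they were spread out, a much smaller blue sample would span too many edges of a sparse graph.

Put

$$r=2a,\qquad \eta=e^{-2}(2r)^{-r},\qquad \lambda=16r^2/\eta .$$

**Step 1: a sparse graph.** For each $X\subseteq P$, fix a maximal family $\mathcal L\subseteq\mathcal F$ whose members each contain exactly $r$ points of $X$ and pairwise share at most one point of $X$. By (Z), $2a|\mathcal L|\le a(|X|+|\mathcal L|)$, so $|\mathcal L|\le|X|$.

Let $\Gamma_X$ be the graph joining two points of $X$ when they lie in a common member of $\mathcal L$. It has at most $r^2|X|$ edges. By maximality, *every $A\in\mathcal F$ with $|A\cap X|=r$ contains an edge of $\Gamma_X$.*

**Step 2: the net.** For $Y\subseteq P$ and real $k>0$, let $\tau(Y,k)$ be the least size of a subset of $Y$ meeting every *trace* $A\cap Y$, $A\in\mathcal F$, of size at least $k$. Let $C\ge0$ be the least constant such that

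$$\tau(Y,k)\le C|Y|/k\qquad\text{for all }Y\text{ and }k.$$

It exists because the constant $|P|$ works. We show that $C\le4\lambda$. The theorem then follows with $Y=P$ and $k=\varepsilon|P|$.

Fix $Y$ and $k\ge 2r$, and write $n=|Y|$. Colour the points of $Y$ independently red, blue or white, with probabilities in the ratio $\lambda:1:k$. Let $R$ be the red set, so $\mathbb E|R|\le\lambda n/k$. Call a trace on $Y$ *bad* if it misses $R$ and its size lies in $[k,2k)$.

By a fixed rule depending only on $R$, choose bad traces $A_1,\dots,A_m$, for as long as possible, so that each new part

$$B_i=A_i\setminus(A_1\cup\dots\cup A_{i-1})$$

has at least $k/2$ points. Their union $U$ has at most $2km$ points. Since the process has stopped, every bad trace has at least $k/2$ points in $U$. A trace of size at least $k$ meets $R$, or has size at least $2k$, or is bad. Hence

$$\tau(Y,k)\le |R|+\tau(Y,2k)+\tau(U,k/2)\le |R|+\frac{Cn}{2k}+4Cm. \tag{1}$$

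**Step 3: the double count.** Let $X$ be the set of red and blue points. Let $b$ be the number of edges of $\Gamma_X$ with both ends blue.

*Given $X$*, the graph $\Gamma_X$ is fixed, and its vertices are blue independently with probability $1/(\lambda+1)$. Since $\mathbb E|X|\le(\lambda+1)n/k$,

$$\mathbb E\,b\le\frac{r^2\,\mathbb E|X|}{(\lambda+1)^2}\le\frac{r^2n}{\lambda k}=\eta\cdot\frac{n}{16k}. \tag{2}$$

*Given $R$*, the sets $A_i$ and $B_i$ are fixed, and the non-red points are blue independently with probability $1/(k+1)$. Recall that $|B_i|\ge k/2\ge r$ and $|A_i|<2k$. So the probability that $A_i$ has exactly $r$ blue points, all of them in $B_i$, is

$$\binom{|B_i|}{r}\,k^{-r}\Bigl(1+\frac1k\Bigr)^{-|A_i|}\ \ge\ \Bigl(\frac{k}{2r}\Bigr)^{r}k^{-r}e^{-2}=\eta .$$

In that event $A_i\cap X$ consists of these $r$ points, because $A_i$ has no red point. By Step 1, $B_i$ then contains an edge of $\Gamma_X$ with both ends blue. The $B_i$ are disjoint, so

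$$\mathbb E\,b\ge\eta\,\mathbb E\,m. \tag{3}$$

By (2) and (3), $\mathbb E\,m\le n/(16k)$. Taking expectations in (1) gives

$$\tau(Y,k)\le\Bigl(\lambda+\frac34C\Bigr)\frac nk .$$

This also holds for $k<2r$, since then $\tau(Y,k)\le n\le\lambda n/k$. By the minimality of $C$ we get $C\le\lambda+\frac34C$, that is, $C\le4\lambda$. ∎

## 3. A polynomial constant

Asking for exactly $r$ blue points keeps the proof short but makes $C_a$ large. Allowing a range of sizes gives $C_a=O(a^5)$. For comparison, the proof in [7] gives $c'=O(dc^2\log c)$ for $c\ge2$, which is better when $d$ is small.

Keep $r=2a$, and put

$$\mu=16r,\qquad s=8\mu,\qquad \delta=\frac1{4\mu},\qquad \lambda=\frac{32rs\mu^2}{\delta}=O(a^5).$$

*In Step 1*, admit all sets with $r\le|A\cap X|\le s$. Again $|\mathcal L|\le|X|$, so (Z) gives $\sum_{A\in\mathcal L}|A\cap X|\le r|X|$. Thus $\Gamma_X$ has at most $rs|X|$ edges, and every admitted set contains one.

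*In Step 2*, the case $k<\mu$ is trivial. Otherwise use the colour ratio $\lambda:\mu:(k-\mu)$, and require each $A_i$ to have at most $\delta k$ points in the earlier sets. The last term of (1) becomes $\tau(U,\delta k)\le2Cm/\delta$.

*In Step 3*, conditioning on $X$ gives $\mathbb E\,b\le rs\mu^2n/(\lambda k)$. Given $R$, each non-red point is blue with probability $\mu/k$. Each of the following events then has probability at most $1/4$:

- $B_i$ has fewer than $r$ blue points. This follows from Chebyshev's inequality, since the count is binomial with mean at least $8r\ge16$.
- $A_i$ has more than $s$ blue points. This follows from Markov's inequality, since the mean is at most $2\mu$.
- $A_i\setminus B_i$ has a blue point. Here the mean is at most $\delta\mu=1/4$.

If none occurs, $B_i$ contains an edge with both ends blue. So $\mathbb E\,b\ge\mathbb E\,m/4$, and hence $\mathbb E\,m\le\delta n/(8k)$. As before, $C\le4\lambda$.

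## 4. The $(p,2)$-theorem without the logarithm

Let $\mathcal F$ be a finite family of nonempty sets. Write $\tau(\mathcal F)$ for the least number of points meeting all its members, and $\nu(\mathcal F)$ for the largest number of pairwise disjoint members. For an integer $c\ge1$, consider the following condition.

> **(D)** For every $\mathcal L\subseteq\mathcal F$, at most $c|\mathcal L|$ pairs of members of $\mathcal L$ have a common point lying in no other member of $\mathcal L$.

This says that the dual hypergraph has a hereditarily linear Delaunay graph. Under (D), Keller and Smorodinsky [7, Theorem 1.5] proved that $\nu(\mathcal F)<p$ implies $\tau(\mathcal F)=O_c(p\log p)$, using the method of Alon and Kleitman [4]. They asked whether $O_c(p)$ holds [7, Section 4]. It does.

**Theorem 2.** *If $\mathcal F$ satisfies (D), then $\tau(\mathcal F)\le O(c^3)\,\nu(\mathcal F)$.*

**Proof.** Keeping one point from each cell of the Venn diagram, we may assume that the ground set is finite. Condition (D) survives duplicating points and passing to traces.

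**(a) Linear nets.** Define $C$ as in Step 2, and put $T=64(12c+13)$. We show that $C\le2T^2$. Fix $Y$ of size $n\ge1$ and $k>0$.

Independently give each point of $Y$ either a label $\{i,j\}$ with $1\le i<j\le T$, or no label. The probabilities are proportional to $1$ for each label and to $k$ for no label. Let $R_i$ be the set of labelled points whose label omits $i$. Then $\mathbb E|R_i|\le T^2n/(2k)$.

For each $i$, run the greedy choice of Step 2 with red set $R_i$, now allowing each chosen trace at most $k/4$ points in the earlier ones. Call the resulting family $\mathcal L_i$. As in (1),

$$\tau(Y,k)\le|R_i|+\frac{Cn}{2k}+8C|\mathcal L_i|. \tag{4}$$

Let $W_i$ be the set of points lying in exactly one member of $\mathcal L_i$. Each greedy step creates at least $3k/4$ such points and destroys at most $k/4$. Hence $|\mathcal L_i|\le2|W_i|/k$.

For $i<j$, the set $W_i\cap W_j$ is partitioned into *pieces of type $ij$*. These are the nonempty sets $A\cap B\cap W_i\cap W_j$ with $A\in\mathcal L_i$ and $B\in\mathcal L_j$. Call such a piece *marked* if it contains a point $x$ labelled $\{i,j\}$.

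Such a point $x$ lies in no member of $\mathcal L_l$ for $l\ne i,j$. So the members of $\mathcal L=\bigcup_l\mathcal L_l$ containing $x$ are exactly $A$ and $B$, which may coincide. The set $\{A,B\}$ determines the marked piece and its type: it meets $\mathcal L_i$ in $\{A\}$, meets $\mathcal L_j$ in $\{B\}$, and meets no other $\mathcal L_l$. By (D), and allowing for $A=B$, the number of marked pieces is at most

$$(c+1)|\mathcal L|\le\frac{2(c+1)}k\sum_i|W_i| .$$

Now fix $i<j$ and condition on the locations of all labels other than $\{i,j\}$. This fixes $R_i$, $R_j$ and the pieces of type $ij$. These pieces avoid $R_i\cup R_j$, so their points are labelled $\{i,j\}$ independently with probability $1/(k+1)$. A piece has size $u<2k$, and is therefore marked with probability

$$1-\Bigl(1+\frac1k\Bigr)^{-u}\ge\frac u{k+u}\ge\frac u{3k}.$$

Comparing the two counts gives

$$\sum_{i<j}\mathbb E|W_i\cap W_j|\le6(c+1)\sum_i\mathbb E|W_i| .$$

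Let $D$ be the number of sets $W_i$ containing an independent uniformly random point of $Y$. The last inequality says that $\mathbb E[D(D-1)]\le12(c+1)\mathbb ED$. Since $(\mathbb ED)^2\le\mathbb E[D^2]$, we get $\mathbb ED\le12c+13=T/64$.

So some $i$ has $\mathbb E|W_i|\le n/64$, and hence $\mathbb E|\mathcal L_i|\le n/(32k)$. Taking expectations in (4) and using the minimality of $C$ gives $C\le T^2/2+\frac34C$. Thus $C\le2T^2$.

**(b) From nets to packings.** Let $\tau^*$ be the least total weight of a nonnegative weighting $w$ of the points that gives every set weight at least $1$. Take a rational optimal $w$ with common denominator $k$, and replace each point $x$ by $kw(x)$ copies. There are now $k\tau^*$ points, and every set has at least $k$ of them. By (a), $\tau(\mathcal F)\le2T^2\tau^*$.

We bound $\tau^*$ by the rounding argument of Chan and Har-Peled [2]. By LP duality there are weights $y_A\ge0$ with total $\tau^*$ and $\sum_{A\ni x}y_A\le1$ for every point $x$. Let $Q=\sum y_Ay_B$, summed over unordered pairs of distinct intersecting sets.

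Keep each set $A$ independently with probability $y_A/2$. For an intersecting pair $A,B$, fix a common point. With probability at least $y_Ay_B/8$, both sets are kept and no other set through that point is kept. So (D) gives $Q/8\le c\tau^*/2$, that is, $Q\le4c\tau^*$.

Finally, keep each set independently with probability $y_A/(8c)$ instead, and delete one set from each intersecting pair of kept sets. The remaining sets are pairwise disjoint, so

$$\nu(\mathcal F)\ge\frac{\tau^*}{8c}-\frac{Q}{64c^2}\ge\frac{\tau^*}{16c}.$$

Therefore $\tau(\mathcal F)\le32cT^2\,\nu(\mathcal F)$. ∎
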